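# Decidability of ReLU Graph Neural Networks up to Rounding Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is undecidable whether a graph neural network (GNN) with sum aggregation and ReLU activations accepts some vertex of some graph. The known proofs use exact weights and exact arithmetic. We determine which of the two is responsible. If each summand in the computation may carry a small relative error, then verification of local ReLU GNNs becomes decidable, over graphs of arbitrary size and degree. The queries that are insensitive to such errors are exactly those of graded modal logic. One global readout makes the problem undecidable again. In contrast, exact weights play no role: undecidability holds on open sets of weights, so every sound verifier fails on an entire open set of safe networks.

## 1. Introduction

A graph neural network labels each vertex of a graph with a vector and updates these vectors in a fixed number of layers. In each layer a vertex adds up the vectors of its neighbors, combines the sum linearly with its own vector, and applies an activation function, most often ReLU. A *local* network does only this. A network with *global readout* may also sum over the whole graph. One network runs on graphs of every size, so a guarantee about it must cover infinitely many inputs.

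The basic verification problem is *satisfiability*: does the network accept some vertex of some graph? Benedikt, Lu and Tan [6], extending joint work with Motik, studied this problem through logics with Presburger quantifiers. For local networks with eventually constant activations they found an exact logical characterization and a decision procedure. For the standard architecture, ReLU over undirected graphs, they proved undecidability and left a logical characterization open.

Their reduction compares large integers by subtracting them. It needs the weights to have exactly the intended values, and it needs the arithmetic to be exact. A trained network running in floating point has neither property. So can standard GNNs be verified after all? We show that the two idealizations behave in opposite ways.

- *From undecidability to verification up to rounding.* Given a local ReLU GNN and any tolerance, one can either prove that it accepts nothing, or find a vertex that it accepts when rounding errors within the tolerance are allowed (Theorem 4.1). No bound is placed on degrees or feature values.
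- *From containment to an exact logic.* The queries that local ReLU GNNs compute regardless of rounding are exactly those of graded modal logic (Theorem 5.1). First-order definability is a conclusion here, rather than a hypothesis.
- *From local to global.* With one global readout, or for universal satisfiability, the problem remains undecidable under rounding (Theorem 6.1).
- *From isolated networks to open sets.* From a Diophantine system one can compute an open box of weights in which every network is satisfiable if the system is solvable, and none is otherwise (Theorem 7.1). So no algorithm handles generic weights, or even a dense set of weights.

**Organization.** Section 2 covers related work and Section 3 fixes the model. Sections 4 to 7 prove the four results in order. Section 8 lists open problems.

## 2. Related work

**Verification of GNNs.** The closest work is [6]. Earlier, Sälzer and Lange [17] proved undecidability results, and decidability for inputs of bounded degree. Benedikt, Lu, Perry and Tan [5] decide satisfiability for truncated ReLU networks that keep local and global aggregation in separate layers. Quantized GNNs can also be verified [18, 8]. These procedures rely on bounded degree, on finitely many feature values, or, for ReLU in [6], on messages that travel in one direction only. A verdict on a quantized network need not hold for the real-valued one. When our algorithm rejects, it has proved that the real-valued network is unsatisfiable.

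**Logical characterizations.** Barceló et al. [4] showed that the first-order queries computed by local GNNs are those of graded modal logic. Ahvonen et al. [1] related graded modal logics to GNNs over a finite floating-point system. Barceló et al. [3] expressed affine GNNs through walk counts, an idea we use in Section 7. See [11] for a survey.

**Robustness and decidability.** Perturbation restores decidability for hybrid systems [2] and for bounded real arithmetic [9]. For robust verification of feed-forward networks see [7]. Our domain is not compact, and Theorems 6.1 and 7.1 show that the principle can fail here. Lemma 4.3 is a standard importance-sampling argument, as in [12]. Section 6 makes errors summable by letting the simulated quantities grow; a related device appears in [15].

## 3. Preliminaries

Graphs are finite, nonempty, simple and undirected. Each vertex carries a possibly empty set of colors from a fixed finite set. We write $N(v)$ for the neighbors of $v$, and $N[v]=N(v)\cup\{v\}$.

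**Definition 3.1.** A *local GNN* with $L$ layers consists of matrices $C^\ell,A^\ell$ and vectors $b^\ell$ for $1\le \ell\le L$. Their entries are its *weights*. The feature vector $h^0(v)$ is the indicator vector of the colors of $v$, and
$$h^\ell(v)=\mathrm{ReLU}\Big(C^\ell h^{\ell-1}(v)+A^\ell\sum_{u\in N(v)}h^{\ell-1}(u)+b^\ell\Big).$$
A layer with *global readout* also has a term $R^\ell\sum_{u\in V}h^{\ell-1}(u)$. A coordinate of a layer is a *neuron*.

The network *accepts* $v$ if $h^L_1(v)\ge 1/2$. It is *satisfiable* if it accepts some vertex of some graph. It is *universally satisfiable* if it accepts every vertex of some graph. Weights are rational whenever a network is the input of an algorithm.

**Rounding.** At a given vertex and neuron, the argument of ReLU is a sum of a bias and of products of a weight with a feature. Let $P$ be the sum of the positive summands and $-Q$ the sum of the negative ones.

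**Definition 3.2.** Let $\lambda\ge1$. A *$\lambda$-run* starts from $h^0$ and gives each neuron at each vertex a value $\mathrm{ReLU}(z)$ with
$$P/\lambda-\lambda Q\ \le\ z\ \le\ \lambda P-Q/\lambda .$$
Here $P$ and $Q$ are computed from the run's own previous layer. A network is *$\lambda$-satisfiable* if some $\lambda$-run on some graph accepts a vertex.

Thus each summand may be off by a factor $\lambda$. Equivalently, each vertex uses a private copy of the weights, with each weight correct within that factor. This is the backward-error model of floating-point inner products [10], with unbounded exponents and an error bound independent of the degree. The only $1$-run is the exact computation.

A value $h\ge0$ is permitted in a $\lambda$-run exactly when
$$P/\lambda\le h+\lambda Q,\qquad\text{and}\qquad h=0\ \text{ or }\ h+Q/\lambda\le\lambda P. \tag{1}$$

**Remark 3.3.** Let $\gamma\ge1$. Suppose (1) holds after the right-hand sides of its inequalities are multiplied by $\gamma$. Or suppose it holds after $P$ and $Q$ are changed by factors in $[1/\gamma,\gamma]$. In both cases (1) holds with $\lambda\gamma$ in place of $\lambda$.

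### 3.1 Summary of results

| Problem for ReLU GNNs | Error model | Status |
|---|---|---|
| Local, satisfiability | none | undecidable [6] |
| Local, satisfiability | rounding | in NEXP and PSPACE-hard (Theorem 4.1, Corollary 5.2) |
| Local, universal satisfiability | rounding | undecidable (Theorem 6.1) |
| Global readout, satisfiability | rounding | undecidable (Theorem 6.1) |
| Local, satisfiability | one perturbation shared by all vertices | undecidable (Theorem 7.1) |

## 4. Decidability of satisfiability for local GNNs up to rounding

**Theorem 4.1.** *There is a nondeterministic exponential time algorithm that takes a local GNN $\mathcal A$ and rationals $1\le\lambda<\lambda'$. It accepts if $\mathcal A$ is $\lambda$-satisfiable, and it rejects if $\mathcal A$ is not $\lambda'$-satisfiable. For a fixed number of layers and a fixed ratio $\lambda'/\lambda$, it runs in nondeterministic polynomial time.*

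Let $\tau(\mathcal A)\in[1,\infty]$ be the infimum of those $\lambda$ for which $\mathcal A$ is $\lambda$-satisfiable.

**Corollary 4.2.** *The number $1/\tau(\mathcal A)$ can be computed to any precision. There is a sound algorithm for exact satisfiability that halts on every local GNN, except those that are unsatisfiable and have $\tau(\mathcal A)=1$.*

*Proof.* The first claim follows by applying Theorem 4.1 along a fine grid. For the second, apply it with $\lambda=1$ and $\lambda'=1+1/k$ for $k=1,2,\dots$, while searching in parallel for an accepted vertex. ∎

Exact verification faces two obstacles. A vertex may need unboundedly many kinds of neighbors, and their multiplicities must solve polynomial equations. Rounding removes both. Throughout this section, $\varepsilon\le 1/2$ is the reciprocal of an integer and $\gamma=1+\varepsilon$.

### 4.1 A small tree model property

**Lemma 4.3.** *For any $x_1,\dots,x_m\in\mathbb R_{\ge0}^D$ there are $k_1,\dots,k_m\in\mathbb N$, at most $64D^2/\varepsilon^2$ of them nonzero, such that $\sum_i k_ix_i$ is within a factor $\gamma$ of $\sum_i x_i$ in each coordinate.*

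*Proof.* Let $S=\sum_i x_i$. Discard zero vectors and coordinates with $S_j=0$. Put
$$K=16D/\varepsilon^2,\qquad q_i=\sum_j x_{ij}/S_j,\qquad m_i=\max(1,\lfloor 1/(Kq_i)\rfloor).$$
Independently for each $i$, let $k_i=m_i$ with probability $1/m_i$, and $k_i=0$ otherwise. Coordinate $j$ of $\sum_i k_ix_i$ has mean $S_j$ and variance
$$\sum_i(m_i-1)x_{ij}^2\le\sum_i\frac{x_{ij}^2}{Kq_i}\le \frac{S_j^2}{K}.$$
By Chebyshev's inequality, with probability at least $3/4$ no coordinate deviates by more than $\varepsilon S_j/2$.

Since $1/m_i\le2Kq_i$ and $\sum_i q_i\le D$, the expected number of nonzero $k_i$ is at most $2KD$. By Markov's inequality their number is at most $4KD$ with probability at least $1/2$. So some outcome has both properties. ∎

**Definition 4.4.** A *weighted tree* is a colored rooted tree of depth at most $L$, with a positive integer multiplicity on each non-root node. A *partial $\lambda$-run* gives each node of depth $k$ features for layers $0,\dots,L-k$, subject to (1). The neighbor sum at a node is the feature of its parent, if any, plus the features of its children weighted by their multiplicities.

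**Lemma 4.5.** *Let $D$ be the total dimension of layers $0,\dots,L$ of $\mathcal A$.*

1. *If a partial $\lambda$-run accepts the root of a weighted tree, then $\mathcal A$ is $\lambda$-satisfiable.*
2. *If $\mathcal A$ is $\lambda$-satisfiable, then a partial $\lambda\gamma$-run accepts the root of a weighted tree with at most $64D^2/\varepsilon^2$ children per node.*

*Proof.* For the first claim, recursively copy each subtree as often as its multiplicity says. The specified features depend only on specified features. Compute the others exactly, layer by layer.

For the second, take a $\lambda$-run accepting $v$. The *unravelling* at $v$ is the tree of non-backtracking walks from $v$ of length at most $L$. Give each walk multiplicity $1$, and the colors and features of its endpoint. This is a partial $\lambda$-run, because the neighbors of a node of depth less than $L$ correspond bijectively to the neighbors of its endpoint.

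Now proceed from the root downwards. At each node, apply Lemma 4.3 to the concatenated feature vectors of the children. Use the $k_i$ as multiplicities, and delete the subtrees with $k_i=0$. We change no feature, so errors do not propagate. Each $P$ and $Q$ changes by at most a factor $\gamma$, and Remark 3.3 applies. ∎

### 4.2 Approximate solutions of polynomial inequalities

**Lemma 4.6.** *Consider systems of inequalities $p_i\le q_i$, where $p_i,q_i$ are polynomials of degree at most $2$ with nonnegative rational coefficients. The unknowns are positive reals, some of which must be integers. There is a nondeterministic algorithm, polynomial in the size of the system and in $1/\varepsilon$, that accepts every solvable system. If it accepts, then the system $p_i\le\gamma^9q_i$ is solvable.*

*Proof.* Let $s$ bound the number of terms in each polynomial. Let $B$ be the least integer with $\gamma^B\ge s/\varepsilon$.

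For each integer unknown $x$, either guess a value below $\gamma^B$ and substitute it, or impose $x\ge\gamma^B$ and drop integrality. Round the nonzero coefficients of each $p_i$ down, and those of each $q_i$ up, to integer powers of $\gamma$. With the right guesses, a solution remains a solution.

Consider one rounded inequality $p\le q$. If $q$ has no terms, check that $p$ has none. Otherwise guess:

- a term $\mu$ of $q$;
- an integer $d_a\in[-B,B]$ for each term $a$ of $p$;
- a set of terms $b$ of $q$, with an integer $d_b\in[-B,0]$ for each.

Check that $\sum_a\gamma^{d_a}\le\gamma^5\sum_b\gamma^{d_b}$, and impose
$$a\le\gamma^{d_a}\mu,\qquad b\ge\gamma^{d_b}\mu .$$
All imposed constraints are linear in the logarithms to base $\gamma$ of the unknowns, with integer data. Accept if this linear program is feasible over the reals.

Suppose there is a solution. Let $\mu$ be the largest term of $q$ at that solution, and take each $d_a\ge-B$ as small as possible. Then $d_a\le B$, since $a\le q\le s\mu$. Keep the terms $b\ge\gamma^{-B}\mu$, and take each $d_b$ as large as possible. As $s\gamma^{-B}\mu\le\varepsilon q$, we get
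$$\mu\sum_a\gamma^{d_a}\le\gamma p+\varepsilon q\le\gamma^2q,\qquad \mu\sum_b\gamma^{d_b}\ge\frac{(1-\varepsilon)q}{\gamma}\ge \frac q{\gamma^3}.$$
So the check succeeds.

Conversely, a feasible point satisfies $p\le\gamma^5q$. Restoring the coefficients costs a factor $\gamma^2$. Each remaining integer unknown is at least $1/\varepsilon$, so rounding it up multiplies it by at most $\gamma$. This costs another $\gamma^2$. ∎

We can now prove Theorem 4.1.

*Proof of Theorem 4.1.* Choose $\varepsilon$ with $\gamma^{10}\le\lambda'/\lambda$, with $1/\varepsilon$ at most exponential in the input size. Guess a colored tree with the depth and branching of Lemma 4.5, and guess which of its features are zero. The tree has exponential size. It has polynomial size if $L$ and $\lambda'/\lambda$ are fixed.

The unknowns are the multiplicities and the nonzero features of layers $\ell\ge1$. Write down (1), with parameter $\lambda\gamma$, for every feature except the output at the root. For the output write $1/2+Q/(\lambda\gamma)\le\lambda\gamma P$, which says that it can reach $1/2$. Apply Lemma 4.6 to this system.

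If $\mathcal A$ is $\lambda$-satisfiable, then by Lemma 4.5 some guess is accepted. If a guess is accepted, then Remark 3.3 gives a partial $\lambda\gamma^{10}$-run accepting the root. So $\mathcal A$ is $\lambda'$-satisfiable. ∎

**Remark 4.7.** The proof covers directed graphs with separate incoming and outgoing aggregation, by applying Lemma 4.3 to the two kinds of children separately. It also covers real input features ranging over a rational box in $\mathbb R_{\ge0}^n$. The inputs then become unknowns, the box adds inequalities, and moving the final inputs back into the box costs another factor $\gamma^9$.

## 5. Characterization of stable GNNs via logic

Formulas of *graded modal logic* are built from colors using $\neg$, $\vee$ and $\Diamond^{\ge k}$. The formula $\Diamond^{\ge k}\varphi$ holds at a vertex with at least $k$ neighbors satisfying $\varphi$.

A GNN *stably computes* a vertex query if, for some $\lambda>1$, every $\lambda$-run on every graph accepts exactly the vertices selected by the query.

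**Theorem 5.1.** *A query is stably computed by a local GNN if and only if it is definable in graded modal logic.*

*Proof.* **From logic to GNNs.** Represent false by $0$ and true by a value in $[1/\lambda,\lambda]$. Each connective takes two layers. The first computes a value $u$ that is $0$ if the formula holds and at least $1/4$ otherwise. The second computes $\mathrm{ReLU}(1-8u)$, which has the required form when $\lambda^2<2$.

For $\neg\varphi$, $\varphi\vee\psi$ and $\Diamond^{\ge k}\varphi$ we take, respectively,
$$u=x_\varphi,\qquad u=\mathrm{ReLU}(1-8x_\varphi-8x_\psi),\qquad u=\mathrm{ReLU}\Big(k-\tfrac12-\sum_{N(v)}x_\varphi\Big).$$
The last is correct if $\lambda(k-\frac12)\le k/\lambda^2$ and $(k-\frac12)/\lambda-\lambda^2(k-1)\ge\frac14$. Both hold for $\lambda$ close to $1$. Values are carried forward as $\varphi\vee\varphi$.

**From GNNs to logic.** Let $\mathcal A$ be stable for $\lambda$, and put $c=\lceil1/(\lambda-1)\rceil$. The exact output at $v$ equals the exact output at the root of its unravelling.

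Suppose a node of a tree has more than $c$ children with isomorphic subtrees. These children have equal exact features. Deleting one of these subtrees multiplies each neighbor sum at the node by a factor in $[c/(c+1),1]\subseteq[1/\lambda,1]$. So the exact run on the old tree restricts to a $\lambda$-run on the new one, and by stability the verdict at the root is unchanged. Hence the verdict depends only on the *pruned* unravelling, obtained by capping these multiplicities at $c$ from the bottom up.

Let $t_0(v)$ be the color set of $v$. Let $t_{k+1}(v)$ consist of $t_k(v)$ and the multiset of the $t_k(u)$ for $u\in N(v)$, with multiplicities capped at $c+1$. Each $t_k$ has finitely many values, and each value is defined by a graded modal formula.

We claim that, for an edge $vu$, the pruned subtree of depth $k$ at $u$ entered from $v$ is determined by $t_k(u)$ and $t_k(v)$. This follows by induction. Indeed, $t_{k+1}(u)$ and $t_k(v)$ determine the multiset of the $t_k(w)$ for $w\in N(u)\setminus\{v\}$, capped at $c$. The same reasoning at the root shows that $t_L(v)$ determines the pruned unravelling. So the query is a finite union of $t_L$-classes. ∎

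**Corollary 5.2.** *The problem of Theorem 4.1 is PSPACE-hard, already for $\lambda=1$ and $\lambda'=11/10$.*

*Proof.* Satisfiability over undirected graphs is PSPACE-hard for formulas that use only $\Diamond^{\ge1}$, by the reduction from $\mathcal{ALC}$ in the appendix of [6]. For these formulas the translation above is polynomial and is stable for $11/10$. ∎

## 6. Undecidability up to rounding for GNNs with global readout

**Theorem 6.1.** *From a two-counter machine one can compute a local GNN $\mathcal A$, a GNN $\mathcal A'$ with one global readout, and a rational $\lambda>1$, such that the following hold.*

- *If the machine halts, then $\mathcal A$ is universally satisfiable and $\mathcal A'$ is satisfiable.*
- *Otherwise, no $\lambda$-run of $\mathcal A$ accepts all vertices of a graph, and $\mathcal A'$ is not $\lambda$-satisfiable.*

Halting from empty counters is undecidable [16]. As in [6], we encode a computation as a path and store the counters in degrees. Under rounding, degrees can be compared only up to a constant factor. We therefore store the counter value $a$ at time $k$ as a degree near $2^{U2^{2k+a}}$, for a constant $U$. The growth in $k$ makes the errors summable.

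*Proof.* **The shape of the graph.** The color of a *configuration vertex* records an instruction, a guess of which counters are zero, whether the vertex is initial, and a phase modulo $20$. The vertex has three *arms*, numbered $i=0,1,2$. An arm is a path of length $8$ whose last vertex has some number $n_i$ of further neighbors, all leaves. The color of an arm vertex or leaf records $i$, the phase, and its position in the arm.

We require the following.

- Every vertex has exactly one color, and every vertex is a configuration vertex or belongs to an arm as just described.
- An initial vertex carries the first instruction and has no predecessor. Every other configuration vertex has exactly one predecessor, that is, a neighbor of the previous phase.
- A halting vertex has no successor. Every other configuration vertex has exactly one successor, of the next phase, carrying the instruction dictated by the guess.
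- There are no other edges.

All of this can be expressed by requiring a graded modal formula to hold at every vertex.

**The tests.** At a configuration vertex, let $F_p(i)$ count the walks of length $2p+7$ to the leaves of its arm $i$, for $1\le p\le8$. These are all the walks of that length that end in the corresponding color. They are too short to visit any other leaves. They enter a leaf at most $p$ times, and every vertex has at most five neighbors that are not leaves. So for $n_i\ge1$,
$$F_1(i)=n_i,\qquad n_i^p\le F_p(i)\le6^{23}n_i^p .$$
The number $n_i'$ belonging to the successor counts the walks of length $10$ to the corresponding color of the next phase.

Let $\Delta_i\in\{-1,0,1\}$ be the change of counter $i$ dictated by the instruction and the guess. Counter $0$ is a dummy that always equals zero. Put $c=61$ and $U=10(c+1)$. We impose these tests:

1. $2^U\le n_i$, and at an initial vertex also $n_i\le2^U$.
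2. $n_i'\le F_p(i)$ and $F_p(i)\le n_i'$, where $p=2^{2+\Delta_i}$, unless the vertex halts.
3. $F_2(i)\le F_3(0)$ if counter $i\in\{1,2\}$ is guessed to be zero, and $F_3(0)\le F_2(i)$ otherwise.

Each test has the form $X\le Y$. Here $X$ and $Y$ are constants or walk counts, computed by neurons with nonnegative weights. Its *violation* is
$$\mathrm{ReLU}\big(\chi-\mathrm{ReLU}(1-8\,\mathrm{ReLU}(X-Y))\big),$$
where $\chi$ indicates a color to which the test applies. In the exact run this is $0$ if $\chi=0$ or $X\le Y$. For $\lambda$ close to $1$, it is at least $1/2$ in every $\lambda$-run if $\chi=1$ and $X>2Y$. Theorem 5.1 supplies one more violation neuron for the shape.

The network $\mathcal A$ outputs $\mathrm{ReLU}(1-8V)$, where $V$ is the sum of the violations at the vertex. The network $\mathcal A'$ does the same with the sum over the whole graph. We fix $\lambda>1$ small enough that a violation of $1/2$ forces the output $0$.

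**Correctness.** Suppose the graph has the right shape and every test satisfies $X\le2Y$. With logarithms to base $2$, tests 1 and 2 give
$$|\log n_i'-p\log n_i|\le c,\qquad n_i'\ge n_i^2/2>n_i.$$
So the configuration vertices form no cycle. Since the graph is finite, they form paths from initial vertices to halting vertices.

Number one such path by $k=0,1,\dots$. Suppose the guesses before step $k$ are correct, and let $a_i$ be the value of counter $i$ at step $k$. The quotient $\log n_i/2^{2k+a_i}$ starts within $1$ of $U$. It changes by at most $c2^{-j}$ on entering step $j$. Hence it stays within $c+1$ of $U$. It follows that
$$\begin{aligned}a_i=0&\ \Rightarrow\ \log F_3(0)-\log F_2(i)\ge4^k\big(U-5(c+1)\big)-c>1,\\ a_i\ge1&\ \Rightarrow\ \log F_2(i)-\log F_3(0)\ge4^k\big(U-7(c+1)\big)-c>1.\end{aligned}$$
A wrong guess at step $k$ would therefore give $X>2Y$ in test 3. So all guesses are correct, and the machine halts.

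Conversely, suppose the machine halts. Take its computation with correct guesses, initial values $n_i=2^U$, and $n_i'=F_p(i)$. The same estimates show that every test holds exactly. ∎

## 7. Undecidability on open sets of weights

We return to exact arithmetic and local networks. Now all weights are perturbed, including the zero weights, but every vertex uses the same perturbed network.

**Theorem 7.1.** *From a Diophantine equation one can compute the dimensions of a local GNN with $42$ layers, and a nonempty open box $\Theta$ with rational corners in its space of weights, such that the following hold.*

- *If the equation has a solution in $\mathbb N$, then every network in $\Theta$ is satisfiable.*
- *Otherwise, no network in $\Theta$ is satisfiable.*

**Corollary 7.2.** *For every sound partial algorithm for satisfiability of local GNNs, there is a nonempty open box of unsatisfiable networks such that the algorithm answers on none of its rational points.*

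*Proof.* Otherwise, running the algorithm on all rational points of $\Theta$ would semi-decide unsolvability of Diophantine equations. This contradicts [14]. ∎

With unknown weights we cannot subtract two large numbers. We can, however, evaluate the *same* neurons at two vertices. Suppose the neurons apply a nearly known injective linear map to integer data, and return almost the same values at both vertices. Then the data are exactly equal. The rest of the construction protects small signals from large ones, since every feature leaks into every neuron.

### 7.1 Moment systems

A *moment system* has unknowns $n_{i,h}\in\mathbb N$, for $i\in\{1,2\}$ and $h\in[m]$, and finitely many *labels*. A label $e$ has a degree in $\{1,2\}$, a constant $\kappa_e\in\{0,1\}$, and two sets $S_{e,1},S_{e,2}\subseteq[m]$. One label, $\mathsf{all}$, has degree $2$, constant $0$, and both sets equal to $[m]$.

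A *condition* is a pair $d=(e,j)$ with $1\le j\le\deg e$. Put
$$s_d(i)=\sum_{h\in S_{e,i}}(n_{i,h}^{\,j}-\kappa_e).$$
A solution makes $s_d(1)=s_d(2)$ for every condition $d$.

**Lemma 7.3.** *Solvability of Diophantine equations in $\mathbb N$ reduces to solvability of moment systems.*

*Proof.* As in [6], start from a system of equations $a=1$, $a=b+c$ and $c=ab$, with distinct variables in each equation. Use one index $h$ per variable. Constants $\kappa_e$ are $0$ unless stated otherwise.

For each $h$, a label of degree $1$ with sets $\{h\},\{h\}$ forces $n_{1,h}=n_{2,h}$. The conditions of $\mathsf{all}$ then hold automatically.

Express $a=1$ by degree $1$, constant $1$, and sets $\{a\},\emptyset$. Express $a=b+c$ by degree $1$ and sets $\{a\},\{b,c\}$.

For $c=ab$, introduce variables $o=1$, $s=a+b$ and $c'=c+o$. Use degree $2$ and sets $\{s,c,o\},\{a,b,c'\}$. The two sums agree, and the sums of squares differ by $2ab-2c$. ∎

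Fix a moment system. A *test index* is either a condition or the extra symbol $0$. Let $D$ be the number of test indices.

### 7.2 The intended graphs

We define a colored tree $S$. A path of length $9$ leads from the root $r$ to a vertex $J$. For $i=1,2$ there is a path $J,g_i,f_i,u_i$, and $u_i$ has one child $z_i$.

Further vertices, called *hubs*, are attached by disjoint paths of the lengths given below. Hubs carry *slots*. A slot is a pendant path that has a label and is either *on* or *off*.

- There are $m$ *data hubs* $(i,h)$ at distance $2$ below $z_i$. Each has one slot for every label $e$. The slot has one vertex if $\deg e=2$, and three if $\deg e=1$. It is on exactly when $h\in S_{e,i}$.
- There is one *boost hub* at distance $4$ below each $z_i$. It has a one-vertex slot, which is on, with a new label $\mathsf{boost}$.
- For each test index $d$ there is a *reference hub* at distance $2$ below $J$. It has a one-vertex slot, which is on, with a new label $\mathsf{ref}_d$.

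All hubs have the color $H$. The color of a slot vertex records the label, the on/off state and its position. Every other vertex has a color of its own. The last vertex of a slot that is on is a *source* of its label. We also regard $r$ as the source of a label $\mathsf{root}$.

An *inflation* of $S$ attaches uncolored leaves to the hubs. We write $n_{i,h}$, $t_i$ and $R_d$ for the numbers of leaves at the data, boost and reference hubs. An inflation has depth at most $18$. A vertex is *outer* if it lies in neither of the subtrees rooted at $u_1$ and $u_2$.

Let $W_e^k(v)$ count the walks of length $k\le8$ from $v$ to a source of $e$. Let $W^k(v)$ count all walks of length $k\le7$ from $v$. Let $w(v)$ be the vector of all these numbers. Put $\Delta_d=s_d(1)-s_d(2)$ for conditions $d$, and put $\Delta_0=0$.

**Lemma 7.4.** *One can compute integer linear forms $\sigma_d$, with $\sigma_0=0$, and a constant $B\ge 1$, such that the following hold on every inflation.*

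1. *$\sigma_d(w(u_i))=s_d(i)$ for each condition $d$.*
2. *$w(u_1)-w(u_2)$ is a fixed affine function of the $\Delta_d$ and of $t_1-t_2$.*
3. *$w(u_i)$ is a fixed linear function of $t_i$ and $R$, plus a function of the $n_{i,h}$. The numbers $W^8_{\mathsf{boost}}(u_i)-t_i$ and $W^8_{\mathsf{ref}_d}(u_i)-R_d$ are constants independent of $i$. In $W^7(u_i)$, the coefficients of $t_i$ and of each $R_d$ are $1$.*
4. *$W^8_{\mathsf{boost}}(v)-\sigma_d(w(v))\le B$ at every outer vertex $v$.*
5. *Every entry of $w(v)$ is at most $W^7(v)$.*

*Proof.* A walk of length at most $8$ from $u_i$ reaches no hub on the other side. Its first visit to a leaf is at step $4$ or later, and distinct hubs are at distance at least $4$. So after visiting a leaf it reaches no other hub. The walks counted in $w(u_i)$ can enter data leaves only at steps $4$ and $6$, and other leaves only at step $6$.

All data hubs have the same shape. Hence, for a label $e$ of the moment system,
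$$W_e^k(u_i)=\sum_{h\in S_{e,i}}p_{e,k}(n_{i,h})$$
for fixed integer polynomials $p_{e,k}$. If $\deg e=2$, then $p_{e,4},p_{e,6},p_{e,8}$ are monic of degrees $0,1,2$. If $\deg e=1$, then $p_{e,6},p_{e,8}$ are monic of degrees $0,1$. The other $p_{e,k}$ vanish. Inverting these triangular systems gives the forms in item 1. They use only even lengths, and the coefficient of $W_e^8$ is nonnegative.

In the same way, $W^k(u_i)$ equals a constant plus
$$\sum_{h\in[m]}p_k(n_{i,h})+c_k\Big(t_i+\sum_dR_d\Big),$$
where $\deg p_k\le2$ and $c_7=1$. The constant, $p_k$ and $c_k$ do not depend on $i$. The boost and reference sources are at distance $6$ from $u_i$, which leaves room for one visit to a leaf. This gives item 3. Item 2 follows too, using the label $\mathsf{all}$ for the $p_k$.

For item 4, consider an outer vertex. Sources of $\mathsf{boost}$ and of labels of degree $1$ are at distance at least $7$. Sources of labels of degree $2$ are at distance at least $5$. Reference leaves are at distance at least $10$ from all of these. So among the counts in item 4, only the $W_e^8$ with $\deg e=2$ include walks through a leaf, and they occur with a nonpositive sign. The other counts are bounded by walk counts in $S$.

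Finally, $W^k(v)$ is nondecreasing in $k$, and each vertex has at most one neighbor of each color. This gives item 5. ∎

### 7.3 Checking the shape of the graph

We specify an *ideal* network with integer weights. For $\rho>0$, the box $\Theta_\rho$ is defined as follows.

- A weight with nonzero ideal value lies within distance less than $\rho$ of that value.
- A weight with ideal value $0$ lies in $(-\rho,0)$.
- As an exception, the zero weights of the *walk neurons* in Section 7.4 lie in $(0,\rho)$.

Fix a network in $\Theta_\rho$. The constants in $O(\rho)$ below are computable from the moment system. They depend neither on the graph nor on the chosen network. We take $\rho$ small enough for the finitely many estimates that follow, so $\rho$ is computable.

In the formulas for a layer, neurons on the right belong to the previous layer. They are evaluated at $v$ unless they appear under a sum.

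The *pattern* of a vertex consists of its color indicators and, for each color $c$, the number $\nu_c$ of its neighbors with that color. A vertex is *legal* if its pattern occurs in $S$ or is the pattern of an uncolored vertex with $\nu_H=1$ and all other $\nu_c=0$. Legal patterns are 0/1 vectors. Uncolored neighbors do not affect a pattern.

**Layer 1.** For each color $c$ there is a neuron $\mathrm{ReLU}(2\nu_c-3)$. For each illegal 0/1 pattern $\pi$ there is a neuron $\mathrm{ReLU}(1-2\delta_\pi)$. Here $\delta_\pi$ is the affine function of the pattern that equals the Hamming distance to $\pi$ on 0/1 vectors. Let $\mathsf{bad}$ denote the sum of all these neurons.

Writing $x_c$ for the color indicators, there are also the neurons
$$\mathsf{mem}_c=\mathrm{ReLU}(2x_c-1)\quad(c\ne H),\qquad \mathsf{mem}_0=\mathrm{ReLU}\Big(1-2\sum_cx_c\Big).$$
We treat $0$ as the color of the uncolored vertices.

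**Layer 2.** We put
$$\mathsf{mem}_c=\mathrm{ReLU}\Big(2\mathsf{mem}_c-1-8\sum_{N[v]}\mathsf{bad}\Big).$$
For $c=0$ we also subtract $8\sum_{N(v)}\mathsf{mem}_0$ inside the ReLU.

**Layer 3.** We put
$$\mathsf{alarm}=\mathrm{ReLU}\Big(1-2\sum_{N[v]}\sum_c\mathsf{mem}_c\Big).$$
Only the $\mathsf{mem}_c$ for colors of sources are kept, by the rule $\mathsf{mem}_c=\mathrm{ReLU}(2\mathsf{mem}_c-1)$. The one for the color of $r$ is called $\mathsf{root}$.

**Layers 4 to 22.** We put $\mathsf{alarm}=\mathrm{ReLU}(4\sum_{N[v]}\mathsf{alarm}-1)$. The $\mathsf{mem}_c$ are kept by the same rule as before. For $\mathsf{root}$ we also subtract $8\sum_{N[v]}\mathsf{alarm}$ inside the ReLU.

In layers 23 to 41 we keep $\mathsf{root}=\mathrm{ReLU}(2\mathsf{root}-1)$.

**Lemma 7.5.**

1. *In any graph, if $\mathsf{root}$ is positive at $v$ in layer 41, then the component of $v$ is an inflation with root $v$.*
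2. *On an inflation, the only nonzero features of layer 22 are the $\mathsf{mem}_c$ at the sources of color $c$. They equal $1+O(\rho)$, and they depend only on $c$ and the weights.*

*Proof.* The sign convention gives three facts in every graph. Each $\mathsf{mem}_c$ is at most $1+O(\rho)$. It vanishes at vertices without color $c$. Once it is zero, it stays zero.

In layer 1, we have $\mathsf{bad}=0$ at legal vertices and $\mathsf{bad}\ge1/2$ at illegal ones. This is clear for 0/1 patterns. Otherwise, the neuron for the largest $\nu_c\ge2$ has argument at least $(2-O(\rho))\nu_c-3-O(\rho)$. At a legal vertex of color $c\neq H$ we have $\mathsf{mem}_c=1+O(\rho)$.

Call $v$ *live* if it is not colored $H$, all of $N[v]$ is legal, and $v$ is not an uncolored vertex with an uncolored neighbor. In layer 2, all $\mathsf{mem}_c$ vanish at vertices that are not live. A live vertex has no uncolored neighbor, and hence has bounded degree. So its own $\mathsf{mem}_c$ is $1+O(\rho)$.

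In layer 3, $\mathsf{alarm}$ is therefore $0$ if $N[v]$ contains a live vertex, and $1+O(\rho)$ otherwise. If it is $0$, then $v$ is legal. If in addition $v$ is uncolored, then $v$ has no uncolored neighbor. Indeed, its only colored neighbor has color $H$, and two adjacent uncolored vertices are not live.

Every vertex has boundedly many live neighbors with a color, since it is legal if it has any. So in layers 4 to 22, an alarm of at least $1/2$ spreads to all neighbors as an alarm of at least $1/2$. It also sets $\mathsf{root}$ to zero there.

Under the hypothesis of item 1, it follows that $v$ has the color of $r$, and that layer 3 has no alarm within distance $19$ of $v$. We map $S$ into the graph from the root downwards, starting with $r\mapsto v$. For a child $x$ of $y$ in $S$, only one legal pattern has the color of $x$ and a neighbor with the color of $y$. So the map extends uniquely and preserves patterns.

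The map is injective. Hubs are distinguished by the colors of their parents, slot vertices by their colors and their hubs, and all other vertices by their colors. Every remaining neighbor of the image is uncolored. By the above, it is a leaf attached to a hub. This proves item 1.

On an inflation, every vertex other than a hub is live, and every hub has a live parent. So no alarm is raised. All features of a hub are exactly zero in layers 1 to 22. A slot meets the rest of the graph only at its hub, which always has the color $H$. Hence all slots with the same label and state have exactly the same features. This gives item 2. ∎

### 7.4 Comparing two vertices

**Layers 23 to 29.** Layer $22+j$ has *walk neurons* $x_e^k$ for $0\le k\le j$ and $x^k$ for $0\le k<j$. Here $e$ ranges over all labels other than $\mathsf{root}$. Ideally:

- $x_e^0$ copies its previous value, which initially is the $\mathsf{mem}_c$ of the sources of $e$;
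- $x^0=1$;
- $x_e^k=\sum_{N(v)}x_e^{k-1}$ and $x^k=\sum_{N(v)}x^{k-1}$ for $k\geq1$.

These neurons ideally hold the walk counts $W_e^k$ and $W^k$.

**Layer 30.** Put $M=8D(D+2)$ and $\Lambda=3M$. For each test index $d$ there is a neuron $y_d=\mathrm{ReLU}(Z_d)$, where ideally
$$Z_d=\Lambda\big(W^8_{\mathsf{boost}}-\sigma_d(w)-B\big)-W^8_{\mathsf{ref}_d}-W^7 .$$
Each count used here is a neuron of layer 29, or the sum of one over $N(v)$. Since $W^0=1$, we can write the ideal vector $Z$ as $T^*w$ for an integer matrix $T^*$.

**Lemma 7.6.** *For the perturbed network, the following hold on inflations.*

1. *$Z(v)=Tw(v)$, where $T=T^*+O(\rho)$ depends only on the weights.*
2. *$y(v)=0$ at every outer vertex.*
3. *If all entries of $Z(u_1)$ and $Z(u_2)$ lie in $(0,2M)$, then the $n_{i,h}$ solve the moment system.*
4. *If the moment system is solvable, then some inflation has $|Z_d(u_i)-M|\le D+2$ for all $d$ and $i$.*

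*Proof.* All weights of walk neurons are positive, so ReLU acts on them as the identity. The neuron $\mathsf{root}$ vanishes away from $r$. No hub is within distance $10$ of $r$. So up to layer 30, the value of $\mathsf{root}$ at $r$ is $1+O(\rho)$ and depends only on the weights.

By Lemma 7.5 and induction on the layers, each walk neuron is a fixed linear combination of walk counts. Its coefficients are within $O(\rho)$ of the ideal ones. The leakage from $\mathsf{root}$ is accounted for by the counts $W^k_{\mathsf{root}}$. This proves item 1.

At an outer vertex, items 4 and 5 of Lemma 7.4 give
$$Z_d(v)\le-W^7(v)+O(\rho)W^7(v)<0.$$
This proves item 2.

Put $\mu=\max_d|t_1-t_2-\Delta_d|$. This is an integer. Since $\Delta_0=0$, all of $|t_1-t_2|$ and $|\Delta_d|$ are at most $2\mu$. By items 1 to 3 of Lemma 7.4,
$$Z_d(u_1)-Z_d(u_2)=\Lambda(t_1-t_2-\Delta_d)+O(\rho)(1+\mu). \tag{2}$$
Under the hypothesis of item 3 we get $3M\mu\le2M+O(\rho)(1+\mu)$. So $\mu=0$, and every $\Delta_d$ vanishes.

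For item 4, take a solution and put $t_1=t_2=t$. By (2), $Z(u_2)=Z(u_1)+O(\rho)$. By item 3 of Lemma 7.4,
$$Z(u_1)=t\,a-GR+Z^\circ,\qquad a=(\Lambda-1)\mathbf 1+O(\rho),\qquad G=I+\mathbf 1\mathbf 1^{\mathsf T}+O(\rho),$$
where $Z^\circ$ does not depend on $t$ or $R$. The vector $G^{-1}a=\frac{\Lambda-1}{D+1}\mathbf 1+O(\rho)$ is positive. So for large $t$, the real solution $R$ of $Z(u_1)=M\mathbf 1$ is positive. Rounding it down changes each $Z_d$ by at most $D+1+O(\rho)$. ∎

### 7.5 Returning the result to the root

The vertices below $u_1$ and $u_2$ may now hold large values. We send the result to $r$ at one edge per layer, so that those values never catch up with it. Besides $\mathsf{root}$, the remaining layers have these neurons.

| Layers | Neurons |
|---|---|
| 31 | $\alpha_d=\mathrm{ReLU}(\sum_{N(v)}y_d)$ and $\beta_d=\mathrm{ReLU}(\sum_{N(v)}y_d-M)$ |
| 32 | $\mathsf{ok}=\mathrm{ReLU}(\sum_{N(v)}\sum_d(\alpha_d-2\beta_d))$ |
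| 33 to 40 | $\mathsf{ok}=\mathrm{ReLU}(\sum_{N(v)}\mathsf{ok})$ |
| 41 | $\mathsf{miss}=\mathrm{ReLU}(2DM-M/2-\sum_{N(v)}\mathsf{ok})$ |
| 42 | the output, $\mathrm{ReLU}(2\mathsf{root}-1-\sum_{N(v)}\mathsf{miss})$ |

**Lemma 7.7.** *On an inflation, let $E_i=\sum_d|y_d(u_i)-M|$. If $E_1,E_2\le M/8$, then $r$ is accepted. If $r$ is accepted, then $E_1,E_2<M$.*

*Proof.* Let $0\le j\le10$. In layer $30+j$, all features other than $\mathsf{root}$ vanish at outer vertices whose distance from both $u_i$ exceeds $j$. This follows by induction from item 2 of Lemma 7.6 and the sign convention. In particular, $\mathsf{root}$ remains $1+O(\rho)$ at $r$ through layer 41.

So in layer 31 the only nonzero input to $f_i$ is $y(u_i)$. In layer 32 the only nonzero input to $g_i$ comes from $f_i$. Since $y-2\,\mathrm{ReLU}(y-M)=M-|y-M|$, the value of $\mathsf{ok}$ at $g_i$ is
$$o_i=\mathrm{ReLU}\big(DM-E_i+O(\rho)(1+E_i)\big)\le DM+O(\rho).$$
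In layer 33, $J$ holds $o_1+o_2+O(\rho)$. This value moves one edge towards $r$ in each layer, and in layer 40 it is at distance $2$ from $r$. The output at $r$ is therefore
$$\mathrm{ReLU}\big(1-\mathrm{ReLU}(2DM-M/2-o_1-o_2)\big)+O(\rho).$$
If $E_1,E_2\le M/8$, this is $1+O(\rho)$. If it is at least $1/2$, then each $o_i\ge DM-M/2-2$, which forces $E_i<M$. ∎

We can now prove Theorem 7.1.

*Proof of Theorem 7.1.* Translate the equation by Lemma 7.3, and let $\Theta=\Theta_\rho$. Fix any network in $\Theta$.

Suppose the moment system is solvable. Item 4 of Lemma 7.6 gives an inflation with $E_i\le D(D+2)=M/8$. By Lemma 7.7, its root is accepted.

Conversely, suppose a vertex of some graph is accepted. The only positive weight of the output neuron is the one on the vertex's own $\mathsf{root}$, so that feature is positive in layer 41. By Lemma 7.5, the vertex is the root of a component that is an inflation. By Lemma 7.7, each $y_d(u_i)$ lies in $(0,2M)$, and so equals $Z_d(u_i)$. By item 3 of Lemma 7.6, the moment system is solvable. ∎

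## 8. Discussion

The undecidability of local ReLU GNNs comes from exact arithmetic. If vertices may err independently, by however little, verification becomes decidable and the stable queries form a familiar logic. If all vertices share the same error, they can still test integers for exact equality, and undecidability holds on open sets of weights. Under rounding, the border again runs between local and global aggregation, as it does for truncated ReLU in [6].

Several questions remain. The complexity of the problem in Theorem 4.1 lies between PSPACE and NEXP, and we have not determined it. Theorem 5.1 characterizes the stable queries only. It does not give a Presburger-style logic for all queries computed in exact arithmetic. We have also treated only ReLU. Rounding for activations with exponential tails, such as the sigmoid, would lead to constraints that are no longer linear in the logarithms.
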